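\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sbar}{\overline{\sigma}^{\mathrm{in}}_{E_F}}
\newcommand{\XiCL}{\Xi^{\mathrm{CL}}}
\newcommand{\lla}{\langle\mkern-4mu\langle}
\newcommand{\rra}{\rangle\mkern-4mu\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

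\begin{document}

\title[A two-site proof of the Mott-type bound]
{A two-site proof of the Mott-type bound\\ for the ac-conductivity in the
Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Klein, Lenoble and M\"uller that, at
  Fermi energies in the localization regime, the averaged ac-conductivity of
  the Anderson model is at most $C\nu^2(\log\frac1\nu)^{d+2}$ for small
  frequencies $\nu$. The proof works with sharp spectral projections in
  infinite volume. The factor $\nu^2$ comes from the Cauchy--Schwarz
  inequality and an average over the potential at two sites. The numerical
  constant in the theorem is also improved.
\end{abstract}

\maketitle

\section{Introduction}

A disordered solid whose states near the Fermi energy $E_F$ are localized in
the sense of Anderson \cite{And} carries no direct current at zero
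temperature, but it still absorbs energy from an alternating field. Mott
\cite{Mot} attributed the absorption at a small frequency $\nu$ to pairs of
states, one on each side of $E_F$, which resonate over a distance of order
$\log\frac1\nu$. In dimension $d$ this led him to predict
\begin{equation}\label{mott}
  \Re\sigma_{E_F}(\nu)\sim n(E_F)^2\,\tilde\ell^{\,d+2}\,
  \nu^2\bigl(\log\tfrac1\nu\bigr)^{d+1}\quad\text{as }\nu\downarrow0,
\end{equation}
with $n$ the density of states and $\tilde\ell$ a localization length. A
detailed heuristic derivation is given by Kirsch, Lenoble and Pastur
\cite{KLP}.

Klein, Lenoble and M\"uller \cite{KLM} gave the left-hand side a rigorous
meaning through their conductivity measure. For the Anderson model they proved
that its average over the frequencies in $[0,\nu]$ obeys an upper bound of the
form \eqref{mott}, with the logarithm raised to the power $d+2$. Their proof
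is a reduction to finite volume. Spectral projections are replaced by smooth
functions, with an error controlled by Wegner's estimate \cite{Weg}. The
Helffer--Sj\"ostrand formula and a resolvent expansion then compare a product
of three such functions with its counterpart on a torus. On the torus,
Minami's estimate \cite{Min} counts pairs of eigenvalues.

Minami's estimate has since received simpler proofs \cite{GV,BHS,CGK}, but we
know of no proof of the conductivity bound that avoids the reduction. Combes,
Germinet and Hislop \cite{CGH} estimate a closely related quantity directly in
infinite volume. Their argument yields one power of $\nu$, and for the second
they appeal to \cite{KLM}.

In this article we show that the reduction is unnecessary. Let $P_-$ and $P_+$
be the spectral projections for the intervals of length $\nu$ just below and
just above $E_F$. The averaged conductivity is at most
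\begin{equation*}
  \frac\pi2\sum_{x\in\ZZ^d}x_1^2\,\gamma_\nu(x),\qquad\text{where}\quad
  \gamma_\nu(x)=-\EE\{P_+(x,0)P_-(x,0)\},
\end{equation*}
and we prove that
\begin{equation*}
  \gamma_\nu(x)\le\min\bigl\{\pi^2\|\rho\|_\infty^2\,\nu^2,\;
  C\e^{-|x|/\ell}\bigr\}.
\end{equation*}
Here $\rho$ is the single-site density and $\ell$ is the localization length.
Summing over $x$ gives the theorem. The new point is to keep the sign of
$\gamma_\nu(x)$: the product $-4P_+(x,0)P_-(x,0)$ is bounded \emph{from above}
by the $2\times2$ minor of $P_++P_-$ at the sites $0$ and $x$. This minor can
be averaged in infinite volume, so we need no smoothing, no finite-volume
approximation and no eigenvalue counting.

The other ingredients are known, and we include their proofs. The initial
bound \eqref{PXP} is also the starting point of \cite{KLM}. The expression of
the conductivity as a second moment of a two-site correlator is familiar from
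physics; see \cite[Section~4]{KLP}. The decay of the Fermi projection is due
to Aizenman and Graf \cite{AG}. The averaging of the minor is a version of
\cite[Lemma~2]{Min}; see Remark~\ref{remMinami}.

Section~\ref{sec:main} contains the definitions and the theorem. In
Section~\ref{sec:corr} we bound the conductivity in terms of $\gamma_\nu$. In
Section~\ref{sec:proof} we estimate $\gamma_\nu$ and finish the proof.

We write $A(x,y)=\langle\delta_x,A\delta_y\rangle$ for matrix elements,
$\chi_B$ for the indicator function of a set $B$, and $X_1$ for multiplication
by the coordinate $x_1$. Of the norm $|x|$ on $\ZZ^d$ we use only that
$|x|_\infty\le|x|\le|x|_1$.

\section{The model and the main result}\label{sec:main}

The Anderson Hamiltonian $H=H_\omega$ acts on $\ell^2(\ZZ^d)$ by
\begin{equation}
  (H\varphi)(x)=\sum_{|y-x|_1=1}\varphi(y)+V_\omega(x)\varphi(x),
\end{equation}
where the $V(x)$ are independent random variables with a common density $\rho$
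that is bounded and compactly supported. We set $R(z)=(H-z)^{-1}$ and
$P_E=\chi_{]-\infty,E]}(H)$. A random matrix $A$ is \emph{covariant} if
$A_{\tau_a\omega}(x+a,y+a)=A_\omega(x,y)$, where $\tau_a$, $a\in\ZZ^d$, are
the measure-preserving shifts of the probability space $\Omega$. The spectral
projections of $H$ are covariant, real and symmetric, and their entries have
modulus at most one.

\begin{definition}\label{defCL}
  An energy $E$ belongs to the region of complete localization $\XiCL$ if
  there exist an open interval $I_E\ni E$ and constants $s\in{]0,1[}$,
  $K<\infty$ and $\ell=\ell_E>0$ such that
  \begin{equation}\label{FM}
    \EE\bigl\{|R(E'+\ii\eta)(x,y)|^s\bigr\}\le K\e^{-|x-y|/\ell}
  \end{equation}
  for all $E'\in I_E$, $\eta\ne0$ and $x,y\in\ZZ^d$.
\end{definition}

The conductivity is defined in the Hilbert space $\cK_2$ of measurable
covariant matrices with $\EE\{\|A\delta_0\|^2\}<\infty$, whose inner product
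is $\lla A,B\rra=\EE\{\langle A\delta_0,B\delta_0\rangle\}$; see
\cite[Section~3]{BGKS}. Rows and columns of such matrices are almost surely
square summable. The operators $\cH_LA=HA$ and $\cH_RA=AH$ on $\cK_2$ are
bounded, self-adjoint and commuting, and for bounded Borel functions $f$ one
has, in the sense of matrix products,
\begin{equation}\label{calculus}
  f(\cH_L)A=f(H)A,\qquad f(\cH_R)A=Af(H).
\end{equation}
(Indeed, $A\mapsto A\delta_0$ identifies $\cK_2$ with
$\mathrm{L}^2(\Omega;\ell^2(\ZZ^d))$, where $\cH_L$ acts fiberwise as
$H_\omega$. By covariance, taking the adjoint matrix is antiunitary on
$\cK_2$, and it exchanges left and right multiplication.)

For $E_F\in\XiCL$ put
\begin{equation*}
  \cL=\cH_L-\cH_R,\qquad
  \cP=\chi_{]-\infty,E_F]}(\cH_L)-\chi_{]-\infty,E_F]}(\cH_R),
\end{equation*}
and $Y=\ii[X_1,P_{E_F}]$. Lemma~\ref{decay} below shows that $Y\in\cK_2$.

\begin{definition}[\cite{KLM}]\label{defSigma}
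  The conductivity measure at Fermi energy $E_F$ is
  \begin{equation}\label{Sigma}
    \Sigma_{E_F}(B)=\pi\lla Y,\chi_B(\cL)(-\cL\cP)Y\rra,
    \qquad B\subset\RR\text{ Borel},
  \end{equation}
  and the average in phase conductivity is
  $\sbar(\nu)=\frac1\nu\Sigma_{E_F}([0,\nu])$, $\nu>0$.
\end{definition}

In linear response theory $\Re\sigma_{E_F}$ is the formal density of
$\Sigma_{E_F}$ \cite{KLM,KM}. This motivates the definition but is not used
below.

\begin{theorem}\label{main}
  Let $E_F\in\XiCL$, and let $\ell_{E_F}$ be as in \eqref{FM}. Then
  \begin{equation}\label{mainbound}
    \limsup_{\nu\downarrow0}
    \frac{\sbar(\nu)}{\nu^2\bigl(\log\frac1\nu\bigr)^{d+2}}
    \le\frac{4^{d+2}}{24}\,\pi^3\,\|\rho\|_\infty^2\,\ell_{E_F}^{d+2}.
  \end{equation}
\end{theorem}

\begin{remark}
  This is \cite[Theorem~2.3]{KLM}, under the same hypotheses and with a
  smaller constant. In place of $4^{d+2}/24$, the proof there gives
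  $205^{d+2}$, and its authors note that it can be refined to give
  $36^{d+2}$.
\end{remark}

\section{The conductivity and a two-site correlation function}\label{sec:corr}

From now on we fix $E_F\in\XiCL$, the constants $s,K,\ell$ of \eqref{FM}, and
$\nu_0\in{]0,1[}$ such that $I_0=[E_F-\nu_0,E_F+\nu_0]\subset I_{E_F}$. For
$0<\nu\le\nu_0$ let
\begin{equation*}
  I_-={]E_F-\nu,E_F]},\qquad I_+={]E_F,E_F+\nu]},\qquad
  P_\pm=\chi_{I_\pm}(H),
\end{equation*}
and
\begin{equation}\label{gamma}
  \gamma_\nu(x)=-\EE\{P_+(x,0)P_-(x,0)\},\qquad x\in\ZZ^d.
\end{equation}

\subsection{Decay of spectral projections}

The following lemma is essentially \cite[Theorem~2]{AG}. We give the proof to
show that the rate in \eqref{FM} is preserved.

\begin{lemma}\label{decay}
  There is $C_0<\infty$ such that $\EE\{|P_E(x,y)|\}\le C_0\,\e^{-|x-y|/\ell}$
  for all $E\in I_0$ and $x,y\in\ZZ^d$.
\end{lemma}

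\begin{proof}
  For $\eta>0$, the bound $\|R(E+\ii\eta)\|\le1/\eta$ and \eqref{FM} give
  \begin{equation}\label{first}
    \EE\{|R(E+\ii\eta)(x,y)|\}\le K\eta^{s-1}\e^{-|x-y|/\ell}.
  \end{equation}
  Since $0\le\chi_{\{E\}}(H)\le\eta\Im R(E+\ii\eta)$, taking $x=y$ and
  $\eta\downarrow0$ shows that $\chi_{\{E\}}(H)=0$ almost surely. Thus
  $2P_E=1-\sgn(H-E)$ almost surely.

  Choose a nonrandom $T$ with $\|H-E\|\le T\e^{-1/\ell}$ for all $E\in I_0$.
  For real $t$,
  \begin{equation*}
    \frac\pi2\sgn t=\int_0^T\!\dd\eta\,\Re\frac1{t-\ii\eta}+\arctan\frac tT,
  \end{equation*}
  and the integrand does not change sign as $\eta$ varies. For $x\ne y$ the
  spectral theorem and Fubini's theorem therefore give
  \begin{equation*}
    -\pi P_E(x,y)=\int_0^T\!\dd\eta\,\Re R(E+\ii\eta)(x,y)
    +\Bigl(\arctan\frac{H-E}{T}\Bigr)(x,y).
  \end{equation*}
  By \eqref{first}, the expected modulus of the integral is at most
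  $Ks^{-1}T^s\e^{-|x-y|/\ell}$. Since $(H-E)^k(x,y)=0$ for $k<|x-y|$, the
  Taylor series of $\arctan$ bounds the modulus of the last term by
  $\sum_{k\ge|x-y|}\e^{-k/\ell}$. The case $x=y$ is trivial.
\end{proof}

Each of $P_\pm$ is a difference of two projections $P_E$ with $E\in I_0$.
Hence, uniformly in $\nu$,
\begin{equation}\label{far}
  \EE\{|P_\pm(x,0)|\}\le2C_0\,\e^{-|x|/\ell}
  \qquad\text{and}\qquad|\gamma_\nu(x)|\le2C_0\,\e^{-|x|/\ell}.
\end{equation}

\subsection{A bound on the average in phase conductivity}

\begin{proposition}\label{moment}
  For $0<\nu\le\nu_0$ we have
  \begin{equation}\label{momentbound}
    \sbar(\nu)\le\frac\pi2\sum_{x\in\ZZ^d}x_1^2\,\gamma_\nu(x).
  \end{equation}
\end{proposition}

\begin{proof}
  We have $\chi_{[0,\nu]}(\cL)(-\cL\cP)=g(\cH_L,\cH_R)$, where
  $g(\lambda_1,\lambda_2)$ equals $\lambda_1-\lambda_2$ if
  $\lambda_2\le E_F<\lambda_1\le\lambda_2+\nu$ and vanishes otherwise. As
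  $g\le\nu\chi_{I_+\times I_-}$, it follows from \eqref{calculus} and
  \eqref{Sigma} that
  \begin{equation}\label{PXP}
    \sbar(\nu)\le\pi\,\EE\{\|P_+YP_-\delta_0\|^2\}
    =\pi\,\EE\{\|P_+X_1P_-\delta_0\|^2\}.
  \end{equation}
  For the equality, note that $X_1P_-\delta_0\in\ell^2(\ZZ^d)$ almost surely
  by \eqref{far}. So $P_{E_F}P_-=P_-$ gives
  $YP_-\delta_0=\ii(1-P_{E_F})X_1P_-\delta_0$, and $P_+P_{E_F}=0$.

  The last expectation in \eqref{PXP} equals $\sum_{x,y}x_1y_1\,m(x,y)$, where
  \begin{equation*}
    m(x,y)=\EE\{P_-(0,x)P_+(x,y)P_-(y,0)\}.
  \end{equation*}
  By \eqref{far}, the expected modulus of this triple product is at most
  $2C_0\,\e^{-\max\{|x|,|y|\}/\ell}$, so sums and expectations may be
  rearranged freely. Since $P_+P_-=P_-P_+=0$,
  \begin{equation*}
    \sum_ym(x,y)=0\qquad\text{and}\qquad\sum_xm(x,y)=0.
  \end{equation*}
  Covariance under the shift by $-y$, followed by $P_-^2=P_-$, gives
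  \begin{equation*}
    \sum_ym(u+y,y)=\sum_y\EE\{P_+(u,0)P_-(0,-y)P_-(-y,u)\}=-\gamma_\nu(u).
  \end{equation*}
  Inserting $2x_1y_1=x_1^2+y_1^2-(x_1-y_1)^2$, we conclude that
  \begin{equation*}
    \sum_{x,y}x_1y_1\,m(x,y)=\frac12\sum_uu_1^2\,\gamma_\nu(u).\qedhere
  \end{equation*}
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The two-site estimate}

The next lemma supplies the factor $\nu^2$. It does not use localization.

\begin{lemma}\label{twosite}
  For all $x\ne0$ we have $\gamma_\nu(x)\le\pi^2\|\rho\|_\infty^2\,\nu^2$.
\end{lemma}

\begin{proof}
  Let $P=P_++P_-$, $a=P\delta_0$ and $b=P\delta_x$. The real numbers
  $P_\pm(x,0)$ have sum $\langle b,a\rangle$ and difference
  $\langle b,(P_+-P_-)a\rangle$. Since $\|P_+-P_-\|\le1$, for every
  $t\in\mathbb{C}$ we get
  \begin{equation}\label{gram}
    \begin{split}
      -4P_+(x,0)P_-(x,0)
      &=\langle b,(P_+-P_-)a\rangle^2-\langle b,a\rangle^2\\
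      &\le\|a\|^2\|b\|^2-|\langle b,a\rangle|^2
      \le\|a\|^2\,\|b+ta\|^2.
    \end{split}
  \end{equation}
  The last step holds because the Gram determinant of $a$ and $b$ is unchanged
  when $b$ is replaced by $b+ta$.

  Let $z=E_F+\ii\nu$, and let $H'$ be the operator on
  $\ell^2(\ZZ^d\setminus\{0\})$ obtained from $H$ by deleting the row and the
  column of the origin. Set
  \begin{equation*}
    \varphi=(H-z)^{-1}\delta_0,\qquad\psi=(H'-z)^{-1}\delta_x,
  \end{equation*}
  and extend $\psi$ by $\psi(0)=0$. Then $(H-z)\psi=\delta_x+t\delta_0$ with
  $t=\sum_{|y|_1=1}\psi(y)$. For this $t$,
  \begin{equation*}
    a=P(H-z)\varphi\qquad\text{and}\qquad b+ta=P(H-z)\psi.
  \end{equation*}
  The spectral theorem gives $\|P(H-z)\|^2\le2\nu^2$, as well as
  $\nu\|\varphi\|^2=\Im\varphi(0)$ and $\nu\|\psi\|^2=\Im\psi(x)$. Hence
  \eqref{gram} yields
  \begin{equation}\label{product}
    -P_+(x,0)P_-(x,0)\le\nu^4\|\varphi\|^2\|\psi\|^2
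    =\nu^2\,\Im\varphi(0)\,\Im\psi(x).
  \end{equation}

  By the resolvent identity for a rank-one perturbation,
  $\varphi(0)=(V(0)-w)^{-1}$, where $w$ does not depend on $V(0)$, and
  $\Im w>0$ because $\Im\varphi(0)>0$. The average of $\Im\varphi(0)$ over
  $V(0)$ is therefore
  \begin{equation*}
    \int_\RR\!\dd v\,\rho(v)\,\frac{\Im w}{|v-w|^2}\le\pi\|\rho\|_\infty.
  \end{equation*}
  The positive factor $\Im\psi(x)$ does not depend on $V(0)$. By the same
  computation for $H'$, its average over $V(x)$ is at most
  $\pi\|\rho\|_\infty$. Averaging \eqref{product} over $V(0)$, then over
  $V(x)$, and then over the other variables proves the lemma.
\end{proof}

\begin{remark}\label{remMinami}
  The Gram determinant in \eqref{gram} is the minor of $P$ at the sites $0$
  and $x$, and $P\le2\nu\Im R(z)$. After \eqref{gram} one could thus quote
  \cite[Lemma~2]{Min}, in the form \cite[Eq.~(2)]{GV}, which bounds the
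  expectation of the corresponding minor of $\Im R(z)$ by
  $\pi^2\|\rho\|_\infty^2$. Our direct argument borrows from Graf and Vaghi
  \cite{GV} the idea of eliminating one site at a time. It borrows from
  Combes, Germinet and Klein \cite{CGK} the idea of bounding one factor by a
  quantity independent of the variable being averaged.
\end{remark}

\subsection{Summation over the lattice}

Let $L=2\ell\log\frac1\nu$, so that $\e^{-L/\ell}=\nu^2$. In
\eqref{momentbound} we use Lemma~\ref{twosite} for $0<|x|_\infty\le L$ and
\eqref{far} for $|x|_\infty>L$. We have
\begin{equation*}
  \sum_{|x|_\infty\le L}x_1^2\le\frac{(1+2L)^{d+2}}{12},\qquad
  \sum_{|x|_\infty>L}x_1^2\,\e^{-|x|/\ell}
  \le C_1(1+L)^{d+1}\e^{-L/\ell},
\end{equation*}
where $C_1$ depends only on $d$ and $\ell$. Thus, for all $0<\nu\le\nu_0$,
\begin{equation}\label{final}
  \frac{\sbar(\nu)}{\nu^2}\le
  \frac{\pi^3}{24}\,\|\rho\|_\infty^2\bigl(1+4\ell\log\tfrac1\nu\bigr)^{d+2}
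  +\pi C_0C_1\bigl(1+2\ell\log\tfrac1\nu\bigr)^{d+1}.
\end{equation}
Dividing by $(\log\frac1\nu)^{d+2}$ and letting $\nu\downarrow0$ gives
\eqref{mainbound}. This proves Theorem~\ref{main}.\qed

\begin{remark}
  The exponent $d+2$ arises because Lemma~\ref{twosite} is applied at all of
  the roughly $L^d$ sites of a cube. In the heuristic picture behind
  \eqref{mott}, the sum in \eqref{momentbound} is dominated by a shell at the
  resonance distance, which saves a factor $L$. Like the argument of
  \cite{KLM}, ours does not establish this, and it gives no lower bound.
\end{remark}

\end{document}
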